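\documentclass[10pt,a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\D}{\mathcal D}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Entire CMC hypersurfaces in Minkowski space]{A short proof of the classification of entire CMC hypersurfaces in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonsante, Seppi and Smillie showed that each regular domain in Minkowski space is the domain of dependence of exactly one entire hypersurface of constant mean curvature $H>0$, and that these hypersurfaces foliate the domain analytically. We give a short proof of this theorem. An elementary maximum principle for a function of three points yields both uniqueness and a curvature bound. Existence and analyticity then follow by inverting the Jacobi operator.
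\end{abstract}

\maketitle

\section*{Introduction}

An \emph{entire} spacelike hypersurface of Minkowski space $\R^{n,1}$ is the graph $\Sigma_u$ of a smooth function $u:\R^n\to\R$ with $|Du|<1$. We call such a function \emph{spacelike}, and write $H[u]$ for the mean curvature of its graph. Entire hypersurfaces with $H[u]=0$ are hyperplanes, by a theorem of Cheng and Yau \cite{CY}. Those of positive constant mean curvature (CMC) are plentiful: large families were constructed by Treibergs \cite{Tr} and by Choi and Treibergs \cite{CT}, and the cocompact case is treated in \cite{ABBZ}. The classification was completed by Bonsante, Seppi and Smillie \cite{BSS}. Their theorem has since supplied barriers for the scalar curvature equation \cite{BaS}, and it has a counterpart in anti-de Sitter space \cite{Treb}. The purpose of this paper is to give it a simpler proof.

\subsection*{Classification of entire CMC hypersurfaces}

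The \emph{domain of dependence} $\D(\Sigma)$ consists of the points $p$ such that all inextensible causal curves through $p$ meet $\Sigma$. For a lower semicontinuous function $\varphi:\Sph\to\R\cup\{+\infty\}$, put
\[
\D_\varphi=\{(y,t)\in\R^n\times\R\;:\;t>\theta\cdot y-\varphi(\theta)\ \text{ for all }\theta\in\Sph\}.
\]
A \emph{regular domain} \cite{Bo} is a set $\D_\varphi$ with $\varphi$ finite at two points or more. Equivalently, it is a nonempty open intersection of future null half-spaces, not all parallel.

\begin{thmx}[Bonsante--Seppi--Smillie]\label{thm:main}
Let $\D\subset\R^{n,1}$ be a regular domain. For each $H>0$ there is exactly one entire spacelike hypersurface with constant mean curvature $H$ and domain of dependence $\D$. These hypersurfaces, for $H\in(0,+\infty)$, are the leaves of a real analytic foliation of $\D$.
\end{thmx}

The proof in \cite{BSS} rests on several substantial results. Uniqueness uses the completeness and curvature theorem of Cheng and Yau, together with the Omori--Yau argument. Existence uses the solution of the nonlinear Dirichlet problem, Treibergs' estimates for the second fundamental form and its derivative, the cosmological time, and an induction on the dimension. Analyticity uses Siciak's theorem on separately analytic functions. None of these is needed here. We quote only linear Schauder theory, the inverse function theorem, and the analyticity of solutions of analytic elliptic systems.

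The saving comes mostly from one inequality. Define the \emph{null support function} of a spacelike function $u$ by
\[
\varphi_u(\theta)=\sup_{x\in\R^n}\big(\theta\cdot x-u(x)\big),\qquad\theta\in\Sph .
\]
The convex set $\D_{\varphi_u}$ always contains $\D(\Sigma_u)$; see Lemma \ref{lem:domain}.

\begin{thmx}\label{thm:three}
Let $r_1,r_2>0$ and $r=(r_1+r_2)/2$. Let $u,v_1,v_2$ be spacelike functions with $H[u]\geq 1/r$ and $H[v_i]\leq 1/r_i$, and suppose that the graphs of $v_1$ and $v_2$ lie in $\D_{\varphi_u}$. Then
\[
u\Big(\frac{x_1+x_2}{2}\Big)\leq\frac{v_1(x_1)+v_2(x_2)}{2}\qquad\text{for all }x_1,x_2\in\R^n .
\]
\end{thmx}

\subsubsection*{Uniqueness}
The case $v_1=v_2$, $x_1=x_2$ of Theorem \ref{thm:three} is a comparison principle, and gives uniqueness. The case $v_1=v_2=u$ says that entire CMC hypersurfaces are convex. Their principal curvatures therefore lie in $[0,nH]$, and all the nonlinear estimates we need follow from this. (Convexity and completeness are due to \cite{CY,Tr}; here they are consequences rather than inputs.)

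The proof of Theorem \ref{thm:three} is a calculus argument in $\R^n$. The usual obstacle is that the equation degenerates as $|Du|\to1$. We penalize by the function whose graph is a small hyperboloid. This confines the gradients at the maximum point to a fixed compact subset of the unit ball, so the degeneracy is never met.

\subsubsection*{Existence}
We use the continuity method directly on entire hypersurfaces. Polynomial data $\varphi$ become small after rescaling, so for some $H$ they are attained by a perturbation of the hyperboloid. The set of such $H$ is open by the inverse function theorem and closed by the curvature bound. General data are increasing limits of polynomials.

\subsubsection*{Foliation}
The same inverse function theorem makes the leaves depend holomorphically on $H$. Adding the Laplacian in the complex variable $H$ to the equation gives an elliptic system in all the variables, hence joint analyticity. Finally, Theorem \ref{thm:three} shows that the leaves depend convexly on $1/H$, which forces them to sweep out $\D$ with nonzero speed.

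\subsubsection*{Sources of the ideas}
The closest earlier work is \cite{BSS}. We take from it the hyperboloid barrier, the idea of comparing two hypersurfaces by moving a point on each at different speeds (both in its Section 2), and the inversion of the Jacobi operator on global H\"older spaces (its Section 4.2). Lemma \ref{lem:domain} is also close to its Section 1. All of these are proved below. Three-point functions go back to the concavity maximum principle of Korevaar \cite{Kor} and Kennington \cite{Ken}. Penalization, and testing with the square root of the coefficient matrix, are familiar from viscosity theory \cite[Section 3]{CIL}. The parametrization by a support function in Section \ref{ss:start} is classical; see for instance \cite{BF}. Adding the Laplacian in a holomorphic parameter is a device from the deformation theory of Kodaira, Nirenberg and Spencer; see \cite[Section 5.3]{Kod}.

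\subsection*{Organization of the paper}
Section \ref{sec:prel} fixes notation and lists the results we quote. Section \ref{sec:uniq} contains Theorem \ref{thm:three}, uniqueness and the a priori bounds. Existence is proved in Section \ref{sec:exist}, and the foliation statement in Section \ref{sec:fol}.

\section{Preliminaries}\label{sec:prel}

\subsection{Entire hypersurfaces}
We write $\R^{n,1}=\R^n\times\R$, with $\langle(x,t),(x',t')\rangle=x\cdot x'-tt'$. A spacelike hypersurface has a future unit normal $\nu$, with values in hyperbolic space $\Hyp^n$. Its shape operator is $B=d\nu$ and its mean curvature is $\frac1n\tr B$. For a graph, the induced metric is $|dx|^2-du^2$, the second fundamental form is $D^2u/\sqrt{1-|Du|^2}$, and
\[
H[u]=\tr\big(a(Du)\,D^2u\big),\qquad a(P)=\frac{1}{n\sqrt{1-|P|^2}}\Big(\Id+\frac{P\otimes P}{1-|P|^2}\Big).
\]
The matrix $a(P)$ is positive definite for $|P|<1$. The hyperboloid of radius $r>0$ is the graph of
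\[
\rho_r(x)=\sqrt{r^2+|x|^2},\qquad\text{and}\qquad H[\rho_r]=1/r,\quad 0\le D^2\rho_r\le \Id/r .
\]
By a \emph{solution} we mean a spacelike function $u$ on $\R^n$ for which $H[u]$ is a positive constant.

\begin{lemma}\label{lem:entire}
A connected spacelike immersion into $\R^{n,1}$ with complete induced metric parametrizes an entire graph.
\end{lemma}

\begin{proof}
The projection to $\R^n$ is a local diffeomorphism that does not decrease lengths. By completeness it is a covering, hence a diffeomorphism.
\end{proof}

\subsection{Domains of dependence and regular domains}

\begin{lemma}\label{lem:domain}
Let $u$ be a spacelike function.
\begin{enumerate}
\item[(a)] $\Sigma_u\subset\D(\Sigma_u)\subset\D_{\varphi_u}$.
\item[(b)] If $(y,t)\in\D_{\varphi_u}$, then $u(x)<t+|x-y|$ for all $x$ outside a compact set.
\item[(c)] If $u(x)\geq b\cdot x-c$ for some $b,c$ with $|b|<1$, then $\D(\Sigma_u)=\D_{\varphi_u}$. This is the case when $\varphi_u$ is finite at two points.
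\end{enumerate}
\end{lemma}

\begin{proof}
Fix $(y,t)$. The function $F_\theta(s)=t+s-u(y+s\theta)$ is strictly increasing in $s\in\R$, and is at most $t-\theta\cdot y+\varphi_u(\theta)$. For every $x$, as $s\to+\infty$,
\[
u(y+s\theta)\leq u(x)+|y-x+s\theta|=u(x)+s+\theta\cdot(y-x)+o(1).
\]
Hence $\lim_{s\to+\infty}F_\theta(s)=t-\theta\cdot y+\varphi_u(\theta)$.

(a) The first inclusion is clear. If $(y,t)\in\D(\Sigma_u)$, every null line through $(y,t)$ meets $\Sigma_u$. So every $F_\theta$ has a zero, and its limit is positive.

(b) The open sets $\{\theta:F_\theta(s)>0\}$ increase with $s$ and cover $\Sph$. By compactness, they equal $\Sph$ for large $s$.

(c) Let $(y,t)\in\D_{\varphi_u}$. An inextensible causal curve through this point has the form $(\gamma(s),t+s)$, $s\in\R$, with $|\gamma(s)-y|\leq|s|$. It lies above $\Sigma_u$ for $s\gg0$ by (b), and below $\Sigma_u$ for $s\ll0$ because $|b|<1$. So it meets $\Sigma_u$. If $\varphi_u$ is finite at $\theta_1\neq\theta_2$, averaging the inequalities $u(x)\geq\theta_i\cdot x-\varphi_u(\theta_i)$ gives the hypothesis with $b=(\theta_1+\theta_2)/2$.
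\end{proof}

\subsection{Elliptic theory}
Fix $\alpha\in(0,1)$. We use the inverse and implicit function theorems for $C^1$ and holomorphic maps of Banach spaces, and the following two facts.

\begin{enumerate}
\item[(E1)] \emph{Schauder theory} \cite[Chapters 3 and 6]{GT}. Let $L$ be a linear second order operator on a closed ball, uniformly elliptic and with $C^{k,\alpha}$ coefficients. The $C^{k+2,\alpha}$ norm of $w$ on a smaller ball is at most $C(\|Lw\|_{C^{k,\alpha}}+\sup|w|)$, where $C$ depends only on $n,k,\alpha$, the balls, and the bounds on the coefficients and the ellipticity. If the zeroth order coefficient is nonpositive, the maximum principle holds, and for $f\in C^{0,\alpha}$ the equation $Lw=f$ has a $C^{2,\alpha}$ solution vanishing on the boundary.
\item[(E2)] \emph{Analyticity} \cite{Mo}. Let $W$ be a vector-valued $C^{2,\alpha}$ solution of a square system $\mathcal F(z,W,DW,D^2W)=0$, with $\mathcal F$ real analytic. If the linearization along $W$ has invertible principal symbol at all nonzero covectors, then $W$ is real analytic.
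\end{enumerate}
In particular, spacelike CMC hypersurfaces of class $C^{2,\alpha}$ are analytic.

\section{Uniqueness}\label{sec:uniq}

\subsection{The three-point maximum principle}
We begin with the hyperboloid barrier.

\begin{lemma}\label{lem:barrier}
If $H[u]\geq1/r>0$ and $(y,t)\in\D_{\varphi_u}$, then $u(x)\leq t+\rho_r(x-y)$ for all $x$.
\end{lemma}

\begin{proof}
Let $s>r$. By Lemma \ref{lem:domain}(b), the function $u-t-\rho_s(\cdot-y)$ is negative outside a compact set. If it were positive somewhere, it would have a maximum, where $H[u]\leq H[\rho_s]=1/s<1/r$. So it is nonpositive. Now let $s$ decrease to $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Suppose that for some pair of points the left side exceeds the right side by $3\delta>0$. For $\eta>0$, consider on $(\R^n)^3$ the function
\[
\Phi(x,x_1,x_2)=u(x)-\frac12\sum_{i=1}^2\big(v_i(x_i)+\eta\,\rho_1(x_i)\big)-\rho_\delta(\xi),\qquad \xi=x-\frac{x_1+x_2}{2}.
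\]
Evaluating at that pair with $\xi=0$ shows that the set $\{\Phi\geq\delta\}$ is nonempty for small $\eta$.

The midpoint of $(x_1,v_1(x_1))$ and $(x_2,v_2(x_2))$ lies in the convex set $\D_{\varphi_u}$. Lemma \ref{lem:barrier} therefore gives
\[
\Phi\leq\rho_r(\xi)-|\xi|-\frac\eta2\sum_i\rho_1(x_i),\qquad\text{where}\quad\rho_r(\xi)-|\xi|\leq\min\Big(r,\frac{r^2}{2|\xi|}\Big).
\]
On $\{\Phi\geq\delta\}$ we thus have $|x_i|\leq2r/\eta$ and $|\xi|\leq r^2/2\delta$. So $\Phi$ attains its maximum, and at a maximum point $P=D\rho_\delta(\xi)$ lies in a compact subset of the open unit ball \emph{that does not depend on $\eta$}.

We compute at such a point. With $P_i=Dv_i(x_i)$, the first order conditions give
\[
Du(x)=P,\qquad|P_i-P|\leq\eta .
\]
The second order condition says that for all $z,z_1,z_2\in\R^n$, with $\hat z=z-(z_1+z_2)/2$,
\[
D^2u(z,z)\leq\frac12\sum_i\big(D^2v_i(z_i,z_i)+\eta|z_i|^2\big)+D^2\rho_\delta(\hat z,\hat z).
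\]
Let $\sigma(P)$ be the positive square root of $a(P)$, let $e_1,\dots,e_n$ be the standard basis, and put $\mu_i=r_i/(r+\delta)$. Choose
\[
z=\sigma(P)e_j,\qquad z_i=\mu_i\,\sigma(P_i)e_j .
\]
Since $\sigma$ is smooth on the open unit ball, these vectors stay bounded as $\eta\to0$, and $\hat z=\frac{\delta}{r+\delta}\,\sigma(P)e_j+O(\eta)$. Summing over $j$ turns each Hessian into a mean curvature:
\[
H[u](x)\leq\frac12\sum_i\mu_i^2\,H[v_i](x_i)+\Big(\frac{\delta}{r+\delta}\Big)^2H[\rho_\delta]+O(\eta).
\]
The error term involves no second derivatives of $u$ or $v_i$. By the hypotheses on the mean curvatures,
\[
\frac1r\leq\frac{r}{(r+\delta)^2}+\frac{\delta}{(r+\delta)^2}+O(\eta)=\frac1{r+\delta}+O(\eta),
\]
which is false for small $\eta$.
\end{proof}

\begin{cor}[Uniqueness part of Theorem \ref{thm:main}]\label{cor:uniq}
Two solutions $u,v$ with $H[u]=H[v]$ and $\D(\Sigma_u)=\D(\Sigma_v)$ are equal.
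\end{cor}

\begin{proof}
By Lemma \ref{lem:domain}(a), $\Sigma_v\subset\D_{\varphi_u}$. Theorem \ref{thm:three} with $v_1=v_2=v$ and $x_1=x_2$ gives $u\leq v$. By symmetry, $v\leq u$.
\end{proof}

\subsection{A priori bounds}

\begin{cor}\label{cor:bounds}
Let $u$ be a solution with $H[u]=H$.
\begin{enumerate}
\item[(a)] The function $u$ is convex, $0\leq B\leq nH$, and $\Sigma_u$ is complete.
\item[(b)] Suppose that $H\leq H_0$ and $|Du(x_0)|\leq\beta<1$. Then on any ball centered at $x_0$, the function $(1-|Du|)^{-1}$ and the derivatives of $u$ of any order $k\ge1$ are bounded in terms of $n,k,H_0,\beta$ and the radius.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{thm:three} with $v_1=v_2=u$ shows that $u$ is convex. So $B\geq0$, and $\tr B=nH$ gives $B\leq nH$. In other words, $\nu:\Sigma_u\to\Hyp^n$ is $nH$-Lipschitz. The hyperbolic distance from $\nu$ to $(0,1)$ is $\artanh|Du|$, so this function is $nH$-Lipschitz for the induced metric. Along a curve of finite induced length, $|Du|$ therefore stays away from $1$, and the curve has finite Euclidean length. This proves completeness.

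The induced metric is at most $|dx|^2$. Hence $\artanh|Du|$ is also $nH$-Lipschitz on $\R^n$, and $0\leq D^2u\leq nH\,\Id$. On a ball centered at $x_0$, the equation $\tr(a(Du)D^2u)=H$ thus has controlled ellipticity and controlled Lipschitz coefficients. Applying (E1) repeatedly to $u-u(x_0)$ gives (b).
\end{proof}

\begin{remark}
The domain of dependence of any solution $u$ is a regular domain, so Theorem \ref{thm:main} accounts for all solutions. Indeed, $u$ lies above its tangent planes, so $\D(\Sigma_u)=\D_{\varphi_u}$ by Lemma \ref{lem:domain}(c). If $\varphi_u$ were infinite away from a single point $\theta$, this domain would contain $(-s\theta,u(0)-\epsilon-s)$ for some $\epsilon>0$ and all $s$. For large $s$ this contradicts Lemma \ref{lem:barrier} at $x=0$.
\end{remark}

\section{Existence}\label{sec:exist}

We say that a pair $(\varphi,H)$ is \emph{solvable} if there is a solution $u$ with $\varphi_u=\varphi$ and $H[u]=H$. By Lemma \ref{lem:domain}(c), the existence part of Theorem \ref{thm:main} follows from the next statement.

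\begin{theorem*}[Existence part of Theorem \ref{thm:main}]
If $\varphi$ is lower semicontinuous and finite at two points or more, then $(\varphi,H)$ is solvable for all $H>0$.
\end{theorem*}

\subsection{The Jacobi operator}
Let $\Sigma$ be the graph of a solution with mean curvature $H$. Given $p\in\Sigma$, apply an isometry that takes $p$ to the origin and $\nu(p)$ to $(0,1)$. By completeness and Lemma \ref{lem:entire}, the image of $\Sigma$ is the graph of a solution $u_p$, with $u_p(0)=0$ and $Du_p(0)=0$. We call the resulting coordinates on $\Sigma$ the \emph{chart at $p$}.

By Corollary \ref{cor:bounds}(b), on a ball of fixed radius in these charts, $u_p$, the metric, its inverse and all their derivatives are bounded independently of $p$. Let $C^{k,\alpha}(\Sigma)$ be the Banach space of functions whose $C^{k,\alpha}$ norms on the unit balls of the charts are uniformly bounded, normed by the supremum. Balls of radius $2$ give an equivalent norm, because the transition maps are isometries between uniformly controlled metrics.

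\begin{lemma}\label{lem:jacobi}
The operator $L=\Delta-|B|^2$ is an isomorphism from $C^{2,\alpha}(\Sigma)$ to $C^{0,\alpha}(\Sigma)$.
\end{lemma}

\begin{proof}
Note that $|B|^2\geq nH^2$. Suppose that $Lw=0$ and $m=\sup w>0$. Given $\epsilon\in(0,m)$, choose $p$ with $w(p)>m-\epsilon$. In the chart at $p$, the maximum of $w-\epsilon|x|^2$ over the closed unit ball is attained at an interior point. There
\[
nH^2(m-\epsilon)\leq|B|^2w=\Delta w\leq C\epsilon,
\]
with $C$ independent of $p$. This is false for small $\epsilon$. The same argument applies to $-w$, so $L$ is injective.

Given $f\in C^{0,\alpha}(\Sigma)$, solve $Lw_k=f$ with zero boundary values on the part of $\Sigma$ lying over the ball of radius $k$ in $\R^n$. The maximum principle gives $|w_k|\leq\sup|f|/(nH^2)$. By the interior estimate (E1) in the charts, a subsequence converges in $C^2_{\rm loc}$ to a function $w$ with $Lw=f$ and $\|w\|_{C^{2,\alpha}(\Sigma)}\leq C\|f\|_{C^{0,\alpha}(\Sigma)}$.
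\end{proof}

\subsection{Varying the mean curvature}
Let $X$ be the position vector of $\Sigma$. For small $w\in C^{2,\alpha}(\Sigma)$, let $\mathcal H(w)$ be the mean curvature of $X+w\nu$. In the chart at $p$, this is a fixed analytic function of the $3$-jet of $u_p$, which stays in a compact set, and of the $2$-jet of $w$, which is small. Since $C^{0,\alpha}(\Sigma)$ is a Banach algebra, $\mathcal H$ extends holomorphically to a map from a neighborhood of $0$ in $C^{2,\alpha}(\Sigma,\C)$ to $C^{0,\alpha}(\Sigma,\C)$. We have $\mathcal H(0)=H$, and the standard variation formula for the mean curvature gives $d\mathcal H(0)=L/n$.

\begin{prop}\label{prop:open}
Let $\Sigma=\Sigma_u$, where $u$ is a solution with $H[u]=H$. There is a holomorphic map $\zeta\mapsto w_\zeta\in C^{2,\alpha}(\Sigma,\C)$, defined near $H\in\C$, with $w_H=0$ and $\mathcal H(w_\zeta)=\zeta$. For real $\zeta$, the map $X+w_\zeta\nu$ parametrizes the graph of a solution with mean curvature $\zeta$ and null support function $\varphi_u$.
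\end{prop}

\begin{proof}
Lemma \ref{lem:jacobi} and the inverse function theorem give $w_\zeta$. For real $\zeta$ the function $w=w_\zeta$ is real, because $\mathcal H$ is locally injective and commutes with conjugation. We may assume that
\begin{equation}\label{eq:small}
|\nabla w|+nH|w|\leq\tfrac12 .
\end{equation}
The metric induced by $X+w\nu$ is then $|v+wBv|^2-dw(v)^2\geq|v|^2/4$, which is complete. By Lemma \ref{lem:entire}, the image is the graph of a solution.

It remains to compare the null support functions. Fix $\ell=(\theta,1)$ with $\theta\in\Sph$, and put $F=\langle X,\ell\rangle$ and $G=-\langle\nu,\ell\rangle>0$. The values at $\theta$ of the two null support functions are $\sup F$ and $\sup(F-wG)$. The gradient $\nabla F$ is the tangential part of the null vector $\ell$, and $\nabla G=-B\nabla F$. Hence $|\nabla F|=G$ and $|\nabla G|\leq nHG$.

Follow a unit speed gradient line of $F$, starting at any point. It exists for all time, by completeness. Along it $F'=G$, and $|(wG)'|\leq G/2$ by \eqref{eq:small}. So $F$ and $F-wG$ both increase. If $\int_0^\infty G=+\infty$, both tend to $+\infty$. Otherwise $\liminf G=0$, and they have the same limit. Therefore $\sup F=\sup(F-wG)$.
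\end{proof}

\subsection{Perturbing the hyperboloid}\label{ss:start}

\begin{prop}\label{prop:start}
If $\varphi$ is a polynomial on $\R^n$, then $(\varphi|_{\Sph},\epsilon)$ is solvable for some $\epsilon>0$.
\end{prop}

\begin{proof}
Write the points of $\Hyp^n$ as $N=t\,(y,1)$, where $|y|<1$ and $t=(1-|y|^2)^{-1/2}$. For a function $h$ on $\Hyp^n$, put
\[
R(h)=\nabla^2h-h\,\Id,\qquad Y=\nabla h-hN .
\]
Then $dY=R(h)$ and $\langle Y,N\rangle=h$. So if $R(h)$ is positive definite, $Y$ is a spacelike immersion with normal $N$ and shape operator $R(h)^{-1}$.

The functions $t$ and $ty_i$ are restrictions of linear functions, so $R$ annihilates them. It follows that $t\,\nabla^2y_i=-dt\otimes dy_i-dy_i\otimes dt$, and that
\[
Q:=R\big(t\,\varphi(y)\big)=t\sum_{i,j}\partial_i\partial_j\varphi(y)\,dy_i\otimes dy_j .
\]
The hyperbolic metric is $t^2|dy|^2+t^4(y\cdot dy)^2$. Thus $|dy_i|\leq1/t$, $|dt|\leq t$ and $|\nabla^2y_i|\leq2/t$, so $Q$ and $\nabla Q$ are bounded. Consequently
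\[
(\epsilon,w)\longmapsto\tr\big(\Id+R(w)+\epsilon Q\big)^{-1}-n
\]
is a $C^1$ map from a neighborhood of the origin in $\R\times C^{2,\alpha}(\Hyp^n)$ to $C^{0,\alpha}(\Hyp^n)$. It vanishes at the origin, where its derivative in $w$ is $-(\Delta-n)$. This is invertible by Lemma \ref{lem:jacobi} with $\Sigma=\Hyp^n$. By the implicit function theorem, the map has a zero $(\epsilon,w)$ with $\epsilon>0$ and $\Id+R(w)+\epsilon Q\geq\frac12\Id$. By (E2), $w$ is smooth.

Take $h=-1+w+\epsilon t\varphi(y)$, so that $R(h)=\Id+R(w)+\epsilon Q$. Then $Y$ is complete and has mean curvature $1$, so it parametrizes the graph of a convex solution $u$. At the point $Y(N)$ we have $Du=y$. Hence, for $|y|<1$,
\[
u^*(y):=\sup_x\big(y\cdot x-u(x)\big)=\frac{\langle Y,N\rangle}{t}=\epsilon\varphi(y)+\frac{w-1}{t}.
\]
The function $u^*$ is convex and lower semicontinuous on $\R^n$, so $\varphi_u(\theta)=u^*(\theta)=\lim_{s\uparrow1}u^*(s\theta)=\epsilon\varphi(\theta)$. The function $x\mapsto u(\epsilon x)/\epsilon$ has null support function $\varphi|_{\Sph}$ and mean curvature $\epsilon$.
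\end{proof}

\subsection{Passing to the limit}

\begin{prop}\label{prop:closed}
Let $\varphi_1\leq\varphi_2\leq\cdots$ converge pointwise to a function $\varphi$ that is finite at two points or more, and let $H_k\to H>0$. If every $(\varphi_k,H_k)$ is solvable, then so is $(\varphi,H)$.
\end{prop}

\begin{proof}
Let $u_k$ be the corresponding solutions. For $j\leq k$, the graph of $u_j$ lies in $\D_{\varphi_j}\subset\D_{\varphi_k}$. By the definition of $\varphi_{u_k}$ and Lemma \ref{lem:barrier},
\begin{equation}\label{eq:sandwich}
\theta\cdot x-\varphi(\theta)\leq u_k(x)\leq u_j(y)+\rho_{1/H_k}(x-y)\qquad\text{for all }\theta,x,y .
\end{equation}
In particular $u_k(0)$ is bounded. Averaging over two values of $\theta$ gives $u_k(x)\geq b\cdot x-c$, with $|b|<1$ and $b,c$ independent of $k$. Fix $\beta\in(|b|,1)$. Then $u_k(x)+\beta|x|$ attains its minimum at a point $x_k$ of a fixed ball, and $|Du_k(x_k)|\leq\beta$. By Corollary \ref{cor:bounds}(b), a subsequence converges smoothly on compact sets to a spacelike function $u$ with $H[u]=H$.

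Now pass to the limit in \eqref{eq:sandwich}. The first inequality gives $\varphi_u\leq\varphi$. The second, with $x=y+s\theta$ and $s\to+\infty$, gives $\varphi_u(\theta)\geq\theta\cdot y-u_j(y)$ for all $y$. So $\varphi_u\geq\varphi_j$ for all $j$, and $\varphi_u=\varphi$.
\end{proof}

\begin{proof}[Proof of the existence part of Theorem \ref{thm:main}]
First let $\varphi$ be the restriction of a polynomial. The set of $H$ for which $(\varphi,H)$ is solvable is nonempty by Proposition \ref{prop:start}, open by Proposition \ref{prop:open}, and closed in $(0,+\infty)$ by Proposition \ref{prop:closed}. So it is all of $(0,+\infty)$.

A general lower semicontinuous $\varphi$ is the limit of a nondecreasing sequence of continuous functions $f_k$ on $\Sph$. Choose polynomials $\varphi_k$ with $f_k-2^{-k}<\varphi_k<f_k-2^{-k-1}$ on $\Sph$. They increase to $\varphi$, and Proposition \ref{prop:closed} applies.
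\end{proof}

\section{CMC foliations}\label{sec:fol}

Fix a regular domain $\D=\D_\varphi$. For $r>0$, let $u_r$ be the solution with null support function $\varphi$ and mean curvature $1/r$.

\begin{theorem*}[Foliation part of Theorem \ref{thm:main}]
The map $(x,r)\mapsto(x,u_r(x))$ is a real analytic diffeomorphism from $\R^n\times(0,+\infty)$ onto $\D$.
\end{theorem*}

\subsection{Analyticity}

\begin{lemma}\label{lem:analytic}
The function $(x,r)\mapsto u_r(x)$ is real analytic.
\end{lemma}

\begin{proof}
Fix $H>0$ and a point $p$ on the graph $\Sigma$ of $u_{1/H}$. Let $w_\zeta$ be given by Proposition \ref{prop:open}, and put $W(q,\zeta)=w_\zeta(q)$. This function is $C^{2,\alpha}$ in all its variables. It is holomorphic in $\zeta=\zeta_1+i\zeta_2$, hence harmonic in $\zeta$, and so
\[
\mathcal H\big(W(\cdot,\zeta)\big)+\partial_{\zeta_1}^2W+\partial_{\zeta_2}^2W=\zeta .
\]
In the chart at $p$, this is a real analytic system for the real and imaginary parts of $W$, because $u_p$ is analytic. At $\zeta=H$, the principal part of its linearization is $\frac1n\Delta+\partial_{\zeta_1}^2+\partial_{\zeta_2}^2$ acting on each component. The system is therefore elliptic near $(p,H)$, and $W$ is analytic there by (E2).

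For real $\zeta$, write $X(q)+W(q,\zeta)\nu(q)=(x(q,\zeta),t(q,\zeta))$. By Proposition \ref{prop:open} and Corollary \ref{cor:uniq},
\[
u_{1/\zeta}\big(x(q,\zeta)\big)=t(q,\zeta).
\]
Since $x(\cdot,H)$ is the projection $\Sigma\to\R^n$, the map $(q,\zeta)\mapsto(x(q,\zeta),\zeta)$ has an analytic inverse near $(p,H)$. As $p$ and $H$ are arbitrary, the lemma follows.
\end{proof}

\subsection{The leaves fill the domain}

\begin{proof}[Proof of the foliation part of Theorem \ref{thm:main}]
We have $\D=\{(x,t):t>\psi(x)\}$, where $\psi(x)=\max_\theta(\theta\cdot x-\varphi(\theta))$; the maximum is attained by semicontinuity. Lemmas \ref{lem:domain}(a) and \ref{lem:barrier} give
\[
0<u_r(x)-\psi(x)\leq r .
\]
By Theorem \ref{thm:three}, the continuous function $(x,r)\mapsto u_r(x)$ is midpoint convex, hence convex. So, for fixed $x$, the function $r\mapsto u_r(x)-\psi(x)$ is positive and convex, and tends to $0$ as $r\to0$. It follows that
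\[
\partial_ru_r(x)\geq\frac{u_r(x)-\psi(x)}{r}>0,
\]
and, by convexity again, that $u_r(x)\to+\infty$ as $r\to+\infty$. Thus $(x,r)\mapsto(x,u_r(x))$ is a bijection onto $\D$ with everywhere invertible differential. It is analytic by Lemma \ref{lem:analytic}, and hence so is its inverse.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. The joint convexity of $u_r(x)$ gives one further property: the function on $\D$ that takes the value $1/H$ on the leaf of mean curvature $H$ is concave.

\end{document}
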